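\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Lk}{{\rm Lk}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\trace}{{\rm Tr}\,}

\begin{document}

\title[Zeros of the acyclic Reidemeister torsion]
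{The non-acyclic Reidemeister torsion and zeros of arbitrary order
of the acyclic Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of vanishing and the leading coefficient at $t=1$ of the
twisted Alexander invariant of a $3$-manifold with toral boundary, for orthogonal
local systems which need not be regular. The coefficient is a non-acyclic
Reidemeister torsion times determinants of Massey products. For an irreducible
$\SU(2)$ or $\SL(2,\C)$-representation of a knot group, the adjoint invariant
either vanishes identically or has a zero of odd order, and this zero is simple
exactly when the representation is $\lambda$-regular. We then show that every odd
order, and identical vanishing, occur for regular $\SU(2)$-representations of
hyperbolic knots in $S^3$.
\end{abstract}

\maketitle

\section{Introduction.}

A representation $\rho$ of a knot group into $\SU(2)$ or $\SL(2,\C)$ gives rise,
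through the adjoint action, to two Reidemeister torsions. One is the twisted
Alexander invariant $\Delta(t)$, the torsion of a complex over the field of
rational functions \cite{KL, Kitano}. The other is the non-acyclic torsion
$\TT_\lambda(\rho)$ of Porti \cite{Porti}, which uses homology bases coming from
the boundary torus and the longitude $\lambda$. Yamaguchi
\cite[Theorem 3.1.2]{Yamaguchi} proved that if $\rho$ is $\lambda$-regular, then
$\Delta$ has a simple zero at $t=1$ and
\begin{equation}\label{eq:Y}
\Delta'(1)=-\TT_\lambda(\rho).
\end{equation}

Dubois and Yamaguchi \cite{DY} extended \eqref{eq:Y} to several cusps and several
variables. B\'enard, Dubois, Heusener and Porti \cite{BDHP} treated the symmetric
powers of a hyperbolic holonomy. In both papers the twisted homology is carried by
the boundary tori and their longitudes, and the homomorphism which supplies the
variables has rank one on each torus. Recently Ishibashi and Mizuno \cite{IM}
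defined the non-acyclic torsion for all semisimple groups, also under a regularity
condition. These results leave out the critical points of the longitudinal
holonomy, the singular points of the character variety, and its components of
excess dimension.

The purpose of this paper is to remove the regularity. Our main theorem
(Theorem \ref{thm:main}) concerns any local system $V$ with a non-degenerate
symmetric form and no invariant vectors, on any $3$-manifold with toral boundary;
invariant vectors only contribute a classical factor (Remark \ref{rem:hyp}).
We construct forms $B_1,B_2,\dots$, alternately skew-symmetric and symmetric, on
the graded pieces of a cohomology group of $V$. Their ranks decide whether
$\Delta$ vanishes and give the exact order of its zero at $t=1$. The leading
coefficient, sign included, is an explicit integer times a non-acyclic torsion
times $\prod_k\det B_k$. We also remove the rank one condition from the formula
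in several variables (Theorem \ref{thm:several}).

In the second half we apply this to knots. For irreducible $\rho$ the order of the
zero is odd or infinite, it is at least the dimension of the twisted first
cohomology, and it equals one only if $\rho$ is $\lambda$-regular. So the converse
of Yamaguchi's theorem holds. One might hope that the zero is simple, or at least
that $\Delta\ne0$, for every regular $\rho$. We disprove both statements, and show
that the restrictions just listed are the only ones. In fact every symmetric
Laurent polynomial over $\Q$, including $0$, equals $\Delta/(t-1)$ up to a
non-zero monomial factor, for a regular $\SU(2)$-representation of a hyperbolic
knot in $S^3$ (Corollary \ref{cor:all}). We do not control the constant in this
factor.

Several ideas come from earlier work. Farber \cite{Farber} described the
singularities of the torsion of a family of flat bundles by a spectral sequence.
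On closed manifolds, forms like our $B_k$ were used by Farber and Levine \cite{FL}
and by Kirk and Klassen \cite{KK} to study eta invariants and spectral flow. Our
boundary condition is modelled on the self-dual extension of a local system across
a puncture \cite{Zucker}. What we add is the separation of the peripheral part of
$\Delta$ from a self-dual part, the resulting formula, and the realization theorem.
The last adapts the surgery method of Levine \cite{Levine} and Rolfsen
\cite{Rolfsen}. Vanishing twisted Alexander polynomials are known for finite
groups \cite{FV, IMS}; here we also prescribe the cohomology at $t=1$.

Section \ref{sec:review} fixes conventions on torsions. Section \ref{sec:main}
contains the main theorem, its proof and the formula in several variables.
Section \ref{sec:app} gives the applications to knots and to hyperbolic manifolds.

\section{Review on the twisted Reidemeister torsion}\label{sec:review}

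\subsection{Notation}
\begin{itemize}
\item $\F$ is $\R$ or $\C$. We put $\OO=\F[[h]]$ and embed $\F[t^{\pm1}]$ in $\OO$
by $t=e^h$. If $C_*$ is a complex over a power series ring, $C_*(0)$ is its
reduction modulo the maximal ideal.
\item $M$ is a compact connected oriented smooth $3$-manifold whose boundary is a
non-empty union of tori $T_1,\dots,T_s$, and $\pi=\pi_1(M)$.
\item $\rho$ is a representation of $\pi$ on a finite-dimensional $\F$-vector space
$V$, preserving a non-degenerate symmetric bilinear form $(\,,\,)$. The main
example is the adjoint action on a semisimple Lie algebra.
\item $\alpha:\pi\to\Z$ is a homomorphism which is non-trivial on each $T_i$.
We choose a basis $(\mu_i,\lambda_i)$ of $\pi_1(T_i)$, positive for the boundary
orientation, with $\alpha(\lambda_i)=0$ and $a_i=\alpha(\mu_i)>0$.
\item $r_i=\dim H^0(T_i;V)$, $r=\sum r_i$ and $d=\dim H^1(M;V)$.
\item $[\mathbf a/\mathbf b]$ is the determinant of the matrix expressing a tuple
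$\mathbf a$ in a basis $\mathbf b$.
\end{itemize}

\subsection{Torsion of a chain complex}
We use the conventions of \cite{Turaev, Yamaguchi}. Let $C_*$ be a finite complex
over a field, with bases $c_i$ of $C_i$ and cycles $\mathbf h_i$ representing bases
of $H_i$. Choose tuples $b_i$ in $C_i$ such that $\partial b_i$ is a basis of
$\partial C_i$. Then
\[
\Tor(C_*,c,\mathbf h)=(-1)^{|C_*|}\prod_i
[\partial b_{i+1},\mathbf h_i,b_i\,/\,c_i]^{(-1)^{i+1}},
\]
where $|C_*|=\sum_i(\sum_{j\le i}\dim C_j)(\sum_{j\le i}\dim H_j)$. Put
$n_i=\dim C_i$. If the homology lies in degrees $1$ and $2$ and has dimension $d$
in each, then
\begin{equation}\label{eq:sign}
|C_*|\equiv d\,(n_0+n_1)\pmod 2 .
\end{equation}

\subsection{The twisted Alexander invariant}
Take a smooth triangulation of $M$ in which $\mu_i,\lambda_i$ are edge loops meeting
in one vertex. Put
\[
C_*=(V\otimes\OO)\otimes_{\Z[\pi]}C_*(\widetilde M),\qquad
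v\otimes\gamma\sigma=t^{\alpha(\gamma)}\rho(\gamma)^{-1}v\otimes\sigma .
\]
Thus $C_*(0)=C_*(M;V)$. We fix once and for all a basis $c$ given by a basis of $V$
and lifts of the cells. We also fix a homology orientation and put
$\tau=\tau_0^{\dim V}$, where $\tau_0=\pm1$ is Turaev's sign \cite{Turaev}. For knot
exteriors we take the orientation given by a point and a meridian.

The {\it twisted Alexander invariant\/} $\Delta(t)$ is $\tau$ times the torsion of
the same complex over $\F(t)$, and is $0$ if that complex is not acyclic. We can
compute it over $\F((h))$. We say that $0$ has a zero of order $\infty$.

We write $\lambda_i,\mu_i$ also for lifts of these loops starting at one point, and
$T_i$ for the fundamental square which they span. Then
\begin{equation}\label{eq:square}
\partial(v\otimes T_i)=v\otimes(\mu_i-1)\lambda_i-v\otimes(\lambda_i-1)\mu_i .
\end{equation}

\subsection{The non-acyclic torsion}\label{sub:porti}
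Assume $H^0(M;V)=0$. Then $H_*(M;V)$ lies in degrees $1$ and $2$, and has dimension
$d$ in each because $\chi(M)=0$. Let $P_1,\dots,P_r$ be the union of bases of the
spaces $H^0(T_i;V)$. We write $P\otimes T$ for the tuple of cycles $P_j\otimes T_i$,
where $T_i$ is the torus to which $P_j$ belongs. For $\gamma=(\gamma_i)$ with
$\gamma_i\in H_1(T_i;\F)$ we define $P\otimes\gamma$ in the same way.

Since $H_3(M,\partial M;V)\cong H^0(M;V)=0$, the classes $P\otimes T$ are linearly
independent in $H_2(M;V)$. Hence $d\ge r$. If $d=r$, we choose a basis $Y$ of
$H_1(M;V)$ and put
\[
\TT_\gamma(\rho)=\tau\,\Tor(C_*(0),c,\{Y,P\otimes T\})\,[P\otimes\gamma/Y].
\]
This is Porti's torsion when $P\otimes\gamma$ is a basis, and is $0$ otherwise.

For an irreducible $\SU(2)$ or $\SL(2,\C)$-representation of a knot group, $V$ is
the Lie algebra. Following \cite{Porti, Yamaguchi}, such a representation is
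{\it regular\/} if $d=1$. It is {\it $\gamma$-regular\/} if moreover
$H_1(\gamma;V)\to H_1(M;V)$ is onto, and $\rho(\gamma)\neq\pm\mathbf 1$ whenever all
peripheral traces are $\pm2$.

\section{The leading term of the acyclic Reidemeister torsion}\label{sec:main}

\subsection{The statement of main theorem}
We assume $H^0(M;V)=0$. Let $V_i\subset V$ be the largest subspace on which
$\pi_1(T_i)$ acts unipotently. Put
\[
U_i=V_i\cap\ker(\rho(\lambda_i)-1),\qquad u_i=\dim U_i,\qquad u=\sum u_i .
\]
Since $U_i\supset H^0(T_i;V)$, we have $u\ge r$. We call $\rho$
{\it $\lambda$-regular\/} if $u=r$ and $P\otimes\lambda$ is a basis of $H_1(M;V)$.
For knots this agrees with the definition above, as we check in
Corollary \ref{cor:knot}.

By \eqref{eq:square}, the chains $v\otimes T_i$ and $v\otimes\lambda_i$ with
$v\in U_i$ span a subcomplex $C'_*\subset C_*$, with
\begin{equation}\label{eq:Cprime}
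\partial(v\otimes T_i)=(t^{a_i}\rho(\mu_i)^{-1}-1)v\otimes\lambda_i .
\end{equation}
It is a direct summand in each degree. Put $\bar C_*=C_*/C'_*$. Bases of the $U_i$
give bases $c'_1,c'_2$ of $C'_1,C'_2$. We choose bases $\bar c_i$ of $\bar C_i$ with
$[c'_i,\bar c_i/c_i]=1$. The torsions of $\bar C_*$ do not depend on these choices.

We describe the dual of $\bar C_*$ by differential forms. Take coordinates
$(\theta,\psi)\in(\R/\Z)^2$ on $T_i$, with $\theta$ along $\mu_i$ and $\psi$ along
$\lambda_i$. The space $U_i$ defines a flat bundle on the $\theta$-circle. Let
\[
\mathcal L^*=\bigoplus_i\Omega^*(S^1;U_i)\subset\Omega^*(\partial M;V),\qquad
A^*=\{x\in\Omega^*(M;V)\mid x|_{\partial M}\in\mathcal L^*\},
\]
where $x|_{\partial M}$ is the pull-back. Put $\bar H^*=H^*(A^*)$ and
$e=\dim\bar H^1$. Choose a closed $1$-form $\omega$ representing $\alpha$ with
$\omega|_{T_i}=a_i\,d\theta$. Then $d_h=d+h\,\omega\wedge$ is a differential on
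$A^*[[h]]$. Products of two $V$-valued forms are taken by means of $(\,,\,)$.

For $k\ge1$, let $\FF^k\subset\bar H^1$ consist of the classes $[x_0]$ for which
there are $x_1,\dots,x_{k-1}\in A^1$ with
\[
dx_j+\omega\wedge x_{j-1}=0\qquad(1\le j\le k-1).
\]
So $\bar H^1=\FF^1\supset\FF^2\supset\cdots$. On $\FF^k$ we define the Massey product
\[
B_k([x_0],[x_0'])=\int_M\omega\wedge x_{k-1}\wedge x'_0 .
\]
Put $e_k=\dim\FF^k/\FF^{k+1}$ and $e_\infty=\dim\bigcap_k\FF^k$.

\begin{proposition}\label{prop:forms}
\begin{enumerate}
\item Integration identifies $\bar H^*$ with the dual of $H_*(\bar C(0))$. These
spaces vanish outside degrees $1$ and $2$, and $\int_M$ pairs $\bar H^2$ and
$\bar H^1$ perfectly.
\item $B_k$ is well defined and $(-1)^k$-symmetric, and its radical is $\FF^{k+1}$.
In particular $e_k$ is even for odd $k$.
\item $H_1(\bar C)\cong\OO^{e_\infty}\oplus\bigoplus_k(\OO/h^k)^{e_k}$.
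\end{enumerate}
\end{proposition}

A basis $\mathbf x$ of $\bar H^1$ therefore gives two bases. One is the dual basis
$\mathbf x^*$ of $H_1(\bar C(0))$. The other is the basis $\mathbf x^\natural$ of
$H_2(\bar C(0))$ defined by $\langle y,x^\natural\rangle=\int_My\wedge x$ for
$y\in\bar H^2$.

\begin{definition}
With $n_3$ the rank of $C_3$, we put
\[
\TT_\lambda(\rho;\mathbf x)=(-1)^{u(n_3+1)}\,\tau\,
\Tor(\bar C_*(0),\bar c,\{\mathbf x^*,\mathbf x^\natural\})\in\F^* .
\]
\end{definition}

This number is the non-acyclic torsion of $(M,V)$, read in the trivialization of
the determinant line of $H_*(M;V)$ given by $\mathbf x$ and the homology sequence of
$(C(0),C'(0))$. Indeed, $(-1)^{un_3}$ is the only sign in the multiplicativity
formula \cite{Turaev} for this pair which depends on the triangulation. A change
of $\mathbf x$ by a matrix $g$ multiplies $\TT_\lambda(\rho;\mathbf x)$ by
$(\det g)^{-2}$.

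We call $\mathbf x$ {\it adapted\/} if it contains a basis of each $\FF^k$. Then
$\det B_k$ denotes the determinant of $B_k$ on $\FF^k/\FF^{k+1}$ in the induced
basis, with $\det B_k=1$ if $e_k=0$.

\begin{theorem}\label{thm:main}
Suppose that $H^0(M;V)=0$. Then $\Delta\neq0$ if and only if $e_\infty=0$. In that
case $\Delta$ has a zero of order exactly
\[
N=u+\sum_{k\ge1}k\,e_k
\]
at $t=1$, and for every adapted basis $\mathbf x$
\begin{equation}\label{eq:main}
\lim_{t\to1}\frac{\Delta(t)}{(t-1)^N}
=(-1)^{u+e}\Bigl(\prod_i a_i^{u_i}\Bigr)\,\TT_\lambda(\rho;\mathbf x)\prod_{k\ge1}\det B_k .
\end{equation}
Moreover $N\equiv u\pmod2$ and $N\ge d\ge r$. We have $N=r$ if and only if $\rho$ is
$\lambda$-regular, and then the right hand side of \eqref{eq:main} is
$(-1)^r(\prod_ia_i^{r_i})\,\TT_\lambda(\rho)$.
\end{theorem}

Formula \eqref{eq:Y} is the case $u=r=1$, $e=0$, $a_1=1$.

\begin{remark}\label{rem:hyp}
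The two standing hypotheses cost nothing.

(1) Suppose that $\alpha\ne0$ vanishes on $T_i$. If $H^0(T_i;V)\neq0$, then
$H_2(T_i;V(t))$ is non-zero and injects into $H_2(M;V(t))$, so $\Delta=0$.
Otherwise $U_i=0$, and the theorem and its proof hold with $a_i^{u_i}=1$.

(2) Let $V$ be any orthogonal representation. Its semisimplification is an
orthogonal sum $\F^m\oplus V'$, with $\F^m$ trivial and $H^0(M;V')=0$. Over $\F(t)$
the groups $H_0$ and $H_3$ vanish for every representation, so $H_2$ is left exact
and its vanishing means acyclicity. Hence $V$ is acyclic over $\F(t)$ exactly when
its composition factors are. By multiplicativity,
$\Delta_V=\pm\Delta_\F^m\,\Delta_{V'}$. The theorem applies to $V'$, and $\Delta_\F$
is the classical Milnor torsion, which is $\Delta_K(t)/(t-1)$ for a knot $K$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:forms}}\label{sub:forms}

If $x\in A^p$ and $y\in A^{2-p}$, then $x\wedge y$ vanishes on $\partial M$, since it
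is pulled back there from a circle. So Stokes' theorem has no boundary term on
$A^*$. In particular, for $x,y\in A^1[[h]]$,
\begin{equation}\label{eq:stokes}
\int_Md_hx\wedge y=\int_Md_{-h}y\wedge x .
\end{equation}
Let $f$ be a primitive of $\omega$ on $\widetilde M$. The formula
$\langle x,v\otimes\sigma\rangle=\int_\sigma e^{hf}(v,x)$ defines a chain map
\[
\mathcal I:(A^*[[h]],d_h)\longrightarrow\Hom_\OO(\bar C_*,\OO),
\]
because forms in $A^*$ pair trivially with $C'_*$.

\begin{proof}[Proof of (1)]
As a $\pi_1(T_i)$-module, $V=V_i\oplus V_i^\perp$, and $V_i^\perp$ is acyclic on
$T_i$. Consider the circle bundle $T_i\to S^1$ with fibre $\lambda_i$. With
coefficients in $V_i$, the cohomology of the fibre is $U_i$ in degree $0$. In degree
$1$ it is $V_i/(\rho(\lambda_i)-1)V_i$, which $(\,,\,)$ identifies with $U_i^*$. By
the Leray sequence, integration along the fibres is a quasi-isomorphism
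\begin{equation}\label{eq:fibre}
\Omega^*(\partial M;V)/\mathcal L^*\longrightarrow\bigoplus_i\Omega^{*-1}(S^1;U_i^*).
\end{equation}
By de Rham's theorem on the circle, the right hand side computes the cohomology of
$\Hom(C'_*(0),\F)$. Integration maps the exact sequence
\begin{equation}\label{eq:ses}
0\to A^*\to\Omega^*(M;V)\to\Omega^*(\partial M;V)/\mathcal L^*\to0
\end{equation}
to the dual of $0\to C'(0)\to C(0)\to\bar C(0)\to0$. It is a quasi-isomorphism on
the last two terms. Hence $\mathcal I$ is a quasi-isomorphism modulo $h$.

Next pair the cohomology sequence of \eqref{eq:ses} with that of
\[
0\to\Omega^*(M,\partial M;V)\to A^*\to\mathcal L^*\to0,
\]
using $\int_M$ and $\int_{\partial M}$. By Stokes' theorem the pairings are compatible
up to sign. The pairing of $H^p(M,\partial M;V)$ with $H^{3-p}(M;V)$ is perfect. So is
that of $H^p(\mathcal L^*)$ with $H^{2-p}(\Omega^*(\partial M;V)/\mathcal L^*)$, by
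\eqref{eq:fibre} and duality on the circle. By the five lemma, $\bar H^p$ and
$\bar H^{3-p}$ are perfectly paired. Finally $\bar H^0\subset H^0(M;V)=0$, and so
$\bar H^3=0$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
The cone of $\mathcal I$ is $h$-adically complete, has no $h$-torsion and is acyclic
modulo $h$. So $\mathcal I$ is a quasi-isomorphism, and it remains one modulo each
$h^k$.

Since $\OO$ is a discrete valuation ring, (1) shows that $\bar C_*$ is the direct sum
of a contractible complex and of $e$ complexes
\begin{equation}\label{eq:model}
\OO X_j\to\OO Y_j,\qquad\partial X_j=h^{k_j}Y_j,\qquad1\le k_j\le\infty,
\end{equation}
in degrees $2$ and $1$, where $h^\infty=0$. The dual of $\bar C_*$ is a bounded free
complex, so there is a chain map from it to $A^*[[h]]$ whose composite with
$\mathcal I$ is homotopic to the identity. We obtain $\xi_j\in A^1[[h]]$ and
$\eta_j\in A^2[[h]]$ with
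\[
d_h\xi_j=h^{k_j}\eta_j,
\]
such that the classes of $\xi_j(0)$ and $\eta_j(0)$ are the bases dual to $Y(0)$ and
$X(0)$.

By definition, $\FF^k$ is the image of $H^1(A^*[[h]]/h^k)$ in $\bar H^1$. So it is
spanned by the $\xi_j(0)$ with $k_j\ge k$. This proves (3).

Let $x(h)=\sum_{j<k}h^jx_j$ be a defining system for a class in $\FF^k$. Then
$d_hx(h)=h^k\omega\wedge x_{k-1}$, and $\omega\wedge x_{k-1}$ is closed. If $x'(h)$ is
another such system, $B_k([x_0],[x_0'])$ is the coefficient of $h^k$ in
$\int_Md_hx(h)\wedge x'(-h)$. This coefficient depends on $x'(h)$ only through
$[x_0']$. By \eqref{eq:stokes} it is multiplied by $(-1)^k$ when $x$ and $x'$ are
exchanged. So $B_k$ is well defined and $(-1)^k$-symmetric. Adding terms of order
$\ge k$ to $x(h)$ does not change the coefficient, by Stokes' theorem.

Put $Q_{ij}=\int_M\eta_i(0)\wedge\xi_j(0)$. The matrix $Q$ is invertible by (1).
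For $k_i,k_j\ge k$ we have
\[
B_k(\xi_i(0),\xi_j(0))=\begin{cases}Q_{ij}&(k_i=k),\\0&(k_i>k).\end{cases}
\]
By the symmetry of $B_k$, it follows that $Q_{ij}=0$ if $k_i<k_j$. So $Q$ is block
triangular, and its diagonal blocks are invertible. Hence the radical of $B_k$ is
$\FF^{k+1}$.
\end{proof}

We record that if $e_\infty=0$, then in the adapted basis $\xi(0)$
\begin{equation}\label{eq:detQ}
\det Q=\prod_k\det B_k .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with an algebraic lemma. Let $D_*$ be a based free complex over
$\F[[h_1,\dots,h_n]]$ in degrees $0$ to $3$, and let $\mathfrak m$ be the maximal
ideal. Suppose that $H_*(D(0))$ lies in degrees $1$ and $2$ and has dimension $d$ in
each. Let $Y$ and $X$ be tuples in $D_1$ and $D_2$ which reduce to cycles representing
bases of the homology. Choose tuples $b_i$ in $D_i$ such that $\partial b_i$ reduces
to a basis of $\partial D_i(0)$. Then $(\partial b_2,Y,b_1)$ is a basis of $D_1$. Let
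$G$ be the matrix of the $Y$-coordinates of $\partial X$. Its entries lie in
$\mathfrak m$.

\begin{lemma}\label{lem:alg}
The complex $D_*$ is acyclic over the fraction field if and only if $\det G\ne0$.
In that case
\[
\Tor(D_*)\in(-1)^d\,\Tor(D_*(0),\{Y(0),X(0)\})\,\det G\cdot(1+\mathfrak m).
\]
\end{lemma}

\begin{proof}
The tuples $b_3$, $(\partial b_3,X,b_2)$ and $\partial b_1$ are bases of $D_3$, $D_2$
and $D_0$. So $D_*$ is acyclic over the fraction field exactly when
$(\partial X,\partial b_2,b_1)$ is a basis of $D_1$ over that field. We have
\[
[\partial X,\partial b_2,b_1/c_1]=(-1)^{d|b_2|}\det G\;[\partial b_2,Y,b_1/c_1],
\qquad|b_2|=n_1-n_0-d .
\]
Compute $\Tor(D_*)$ with the tuples $b_1$, $(X,b_2)$, $b_3$. Apart from
$(-1)^{d|b_2|}\det G$, its factors are units which reduce to those of
$\Tor(D_*(0))$. By \eqref{eq:sign} the total sign is
$(-1)^{d(n_1-n_0-d)+d(n_0+n_1)}=(-1)^d$.
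\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\rho(\mu_i)$ is unipotent on $U_i$, the map \eqref{eq:Cprime} has determinant
$\prod_i(t^{a_i}-1)^{u_i}\neq0$. So over $\F((h))$ the complex $C_*$ is acyclic if and
only if $\bar C_*$ is. By \eqref{eq:model} this means $e_\infty=0$. Assume that it
holds.

Choose tuples $b_i$ for $\bar C_*$ over $\F((h))$, lift them, and use $b_1$,
$(c_2',b_2)$, $b_3$ for $C_*$. In degree $2$ we must move the $u$ vectors $c_2'$ past
the $n_3$ vectors $\partial b_3$. This gives
\begin{equation}\label{eq:factor}
\Delta=(-1)^{un_3}\,\tau\,\prod_i(t^{a_i}-1)^{u_i}\;\Tor(\bar C_*,\bar c).
\end{equation}
Apply Lemma \ref{lem:alg} to $\bar C_*$, with $X,Y$ as in \eqref{eq:model}. Then
$G={\rm diag}(h^{k_j})$, and
\[
\Tor(\bar C_*,\bar c)=(-1)^e\,h^{\sum k_j}\,
\Tor(\bar C_*(0),\bar c,\{Y(0),X(0)\})\,(1+O(h)).
\]
For $\mathbf x=\xi(0)$ we have $\mathbf x^*=Y(0)$ and
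$x_j^\natural=\sum_iQ_{ij}X_i(0)$. Hence
\[
\Tor(\bar C_*(0),\bar c,\{Y(0),X(0)\})
=\det Q\cdot\Tor(\bar C_*(0),\bar c,\{\mathbf x^*,\mathbf x^\natural\}).
\]
Together with \eqref{eq:detQ} and \eqref{eq:factor}, this proves the formula for $N$,
and \eqref{eq:main} for this basis. Passing to another adapted basis by a matrix $g$
multiplies $\prod\det B_k$ by $(\det g)^2$ and $\TT_\lambda(\rho;\mathbf x)$ by
$(\det g)^{-2}$. So \eqref{eq:main} holds for all adapted bases.

Each $ke_k$ is even, so $N\equiv u\pmod 2$. Lemma \ref{lem:alg} applied to $C_*$
itself gives $N\ge d$. Since $N\ge u+e\ge r$, the equality $N=r$ is equivalent to
$u=r$ and $e=0$. When $u=r$, the differential of $C'_*(0)$ is zero and
$H_1(\bar C(0))=H_1(M;V)/\langle P\otimes\lambda\rangle$. As $d\ge r$, the condition
$e=0$ then says that $P\otimes\lambda$ is a basis. In this case apply
Lemma \ref{lem:alg} to $C_*$ with $X=P\otimes T$ and $Y=P\otimes\lambda$. We get
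$\det G=\prod_i(t^{a_i}-1)^{r_i}$, which gives the last assertion.
\end{proof}

\subsection{Several variables}
In this subsection $\alpha:\pi\to\Z^n$ is an arbitrary homomorphism, and
$(\mu_i,\lambda_i)$ is any positive basis of $\pi_1(T_i)$. The invariant
$\Delta(t_1,\dots,t_n)$ is defined as before. For $h=(h_1,\dots,h_n)$ put
\[
\gamma_i(h)=(h\cdot\alpha(\mu_i))\,\lambda_i-(h\cdot\alpha(\lambda_i))\,\mu_i
\in H_1(T_i;\F).
\]

\begin{theorem}\label{thm:several}
Suppose that $H^0(M;V)=0$. Then $\Delta(e^{h_1},\dots,e^{h_n})\in\mathfrak m^d$.
If $d=r$, then
\[
\Delta(e^{h_1},\dots,e^{h_n})\equiv(-1)^r\,\TT_{\gamma(h)}(\rho)
\pmod{\mathfrak m^{r+1}} .
\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:alg}. If $d=r$, take $X=P\otimes T$
there. By \eqref{eq:square},
\[
\partial(P_j\otimes T_i)=(e^{h\cdot\alpha(\mu_i)}-1)P_j\otimes\lambda_i
-(e^{h\cdot\alpha(\lambda_i)}-1)P_j\otimes\mu_i .
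\]
So the linear part of $G$ is the matrix of $P\otimes\gamma(h)$ in the basis $Y$.
\end{proof}

If every $\alpha(\lambda_i)$ is zero, the columns of $G$ are divisible by the
$t^{\alpha(\mu_i)}-1$, and we recover the limit formula of \cite{DY}. The theorem also
applies to the boundary-adjoint-regular representations of \cite{IM}, for which
$d=r$.

\section{Applications.}\label{sec:app}

\subsection{Knots in homology spheres}
Let $M$ be the exterior of a knot in an integral homology sphere, and $\alpha$ the
abelianization. Let $\rho$ be an irreducible representation into $\SU(2)$ or
$\SL(2,\C)$, acting on the Lie algebra $V$. Let $N\le\infty$ be the order of $\Delta$
at $t=1$.

\begin{cor}\label{cor:knot}
\begin{enumerate}
\item $N$ is odd or infinite, and $N\ge d\ge1$.
\item $N=1$ if and only if $\rho$ is $\lambda$-regular.
\item Suppose that $\rho$ is regular but not $\lambda$-regular, and that
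$\trace\rho(\pi_1(\partial M))\not\subset\{\pm2\}$; the latter is automatic for
$\SU(2)$. Then $\rho$ is $\mu$-regular and $e=1$. Normalize $x\in\bar H^1$ by
$\langle x,P\otimes\mu\rangle=1$. If $B_k(x,x)=0$ for all $k$, then $\Delta=0$.
Otherwise the first $k$ with $B_k(x,x)\neq0$ is even, and
\[
\lim_{t\to1}\frac{\Delta(t)}{(t-1)^{k+1}}=-(P,P)\,B_k(x,x)\,\TT_\mu(\rho).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Irreducibility gives $H^0(M;V)=0$. If some peripheral trace is not $\pm2$, then
$V_1$ is a line and $u=r=1$. If all of them are $\pm2$, then $V_1=V$. In that case
$u=r=1$ when $\rho(\lambda)\neq\pm\mathbf 1$, and $u=3$, $r\ge1$ otherwise. So $u$ is
odd, and (1) follows from Theorem \ref{thm:main}.

We have also seen that $u=1$ is equivalent to the condition on $\rho(\lambda)$ in
Section \ref{sub:porti}. Since $V_1^\perp$ is acyclic on $\partial M$, the image of
$H_1(\lambda;V)$ in $H_1(M;V)$ is $U_1\otimes\lambda$. If $u=3$, then $\rho$ is not
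$\lambda$-regular in either sense: for $u=r=3$ the peripheral image is central, and
$V\otimes\lambda$ being a basis would give $N=3$, so we exclude this case from the
term ``$\lambda$-regular'' for knots, as in Section \ref{sub:porti}. For $u=1$ the two
definitions agree. As $N=1$ means $u=1$ and $e=0$, this proves (2).

In (3), the classes $P\otimes\mu$ and $P\otimes\lambda$ form a basis of
$H_1(\partial M;V)$, and by duality the kernel of the map to $H_1(M;V)$ is a line.
By assumption $P\otimes\lambda=\partial S$ for some $S\in C_2(0)$. So $Y=P\otimes\mu$
generates $H_1(M;V)=H_1(\bar C(0))$, and $S$ generates $H_2(\bar C(0))$. If $b_i$ are
tuples for $\bar C(0)$, use $b_1$, $(S,b_2)$, $b_3$ for $C(0)$. With \eqref{eq:sign}
we get
\[
\TT_\mu(\rho)=(-1)^{n_3+1}\tau\,\Tor(\bar C_*(0),\bar c,\{Y,S\}).
\]
Let $\chi$ be a cut-off function supported in a collar and equal to $1$ near
$\partial M$. Put $y=d(\chi P\,d\psi)\in A^2$. Then $\langle y,S\rangle=(P,P)$, while
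$\int_My\wedge x=\int_{\partial M}P\,d\psi\wedge x=-1$. So $x^\natural=-S/(P,P)$, and
$\TT_\lambda(\rho;x)=-(P,P)\,\TT_\mu(\rho)$. Now apply Theorem \ref{thm:main} with
$u=e=1$.
\end{proof}

Thus, for knots, the definition of Section \ref{sub:porti} is the case $r=1$ of the
general one. In particular $-\Delta'(1)$ extends $\TT_\lambda$ to all irreducible
representations, and it vanishes precisely at those which are not $\lambda$-regular.

\subsection{Realization by hyperbolic knots}
We now show that Corollary \ref{cor:knot} and the parity condition in
Proposition \ref{prop:forms} are optimal. For a matrix $B$ over $\R(t)$, let $B^*$ be
the transpose of $B(t^{-1})$. We call $B$ {\it Hermitian\/} if $B^*=B$.

\begin{theorem}\label{thm:real}
Let $B$ be a Hermitian $n\times n$ matrix over $\Q[t^{\pm1}]$, and let $v\in\Q^n$.
There are a hyperbolic knot in $S^3$ and an $\SU(2)$-representation of its group,
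with binary icosahedral image and $u=1$, such that:
\begin{enumerate}
\item $\Delta=c\,t^m(t-1)\det B$ for some $c\in\Q(\sqrt5)^*$ and $m\in\Z$;
\item $B$ presents the $\OO$-module $H_1(\bar C)$;
\item $d=\dim\ker B(1)+1$ if $v\in{\rm Im}\,B(1)$, and $d=\dim\ker B(1)$ otherwise.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:all}
The following are realized by irreducible $\SU(2)$-representations of hyperbolic
knots in $S^3$.
\begin{enumerate}
\item Every $f\in\Q[t^{\pm1}]$ with $f(t^{-1})=f(t)$, including $f=0$, in the sense
that $\rho$ is regular and $\Delta=c\,t^m(t-1)f$ with $c\neq0$.
\item Every finitely supported sequence $(e_k)_{1\le k\le\infty}$ with $e_k$ even for
odd $k$.
\item Every pair $(d,N)$ with $N\ge d\ge1$ and $N$ odd or infinite.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) take $B=(f)$ and $v=1$. For (2) take a direct sum of blocks
\[
(1),\qquad(0),\qquad\bigl((t-2+t^{-1})^j\bigr),\qquad
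\begin{pmatrix}0&(t-1)^j\\(t^{-1}-1)^j&0\end{pmatrix}.
\]
In (3), the case $d=1$ follows from (1). For $d\ge2$ take $v=0$, and choose the
sequence in (2) with $e=d-1$ as follows. If $N=\infty$, let $e_\infty=e$. Otherwise
$N-1$ is even and at least $e$. Use $e-1$ exponents $1$ and one exponent $N-e$ if $e$
is odd. Use $e-2$ exponents $1$ and two exponents $(N-e+1)/2$ if $e$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
We modify the trefoil by surgery. Put $\Bbbk=\Q(\sqrt5)$, $\Lambda=\Bbbk[t^{\pm1}]$
and $q=t+1+t^{-1}$. All the complexes below, including $C'_*$ and $\bar C_*$, are
defined over $\Lambda$. We take $V=\Bbbk^3$ with the standard form, and put
$\VV=V\otimes\Lambda$.

Let $I\subset\SO(3,\Bbbk)$ be the icosahedral group, placed so that it contains the
cyclic permutation $\sigma$ of the coordinates and the three diagonal involutions
$\delta_1,\delta_2,\delta_3$. Put $\Gamma=I\times\langle t\rangle$. The representation
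$V$ of $I$ is absolutely irreducible with character field $\Bbbk$. So $\Gamma$ spans
$M_3(\Lambda)$ over $\Q$.

Let $E$ be the trefoil exterior, with group $\langle y,z\mid y^2=z^3\rangle$, meridian
$\mu=z^{-1}y$ and longitude $\lambda=(y^2\mu^{-6})^{\pm1}$. Let $\rho$ map it onto $I$
so that $y$, $z$ and $\mu$ have orders $2$, $3$ and $5$. Then $\rho(\lambda)$ has order
$5$, and $U_1$ is spanned by a vector $P\in V$ on its axis. As $I$ is perfect,
$(\rho,\alpha)$ maps onto $\Gamma$. Let $\mathcal N$ be its kernel. By Fox calculus,
up to $\pm t^m$,
\[
\Delta_E=\frac{(t^6-1)^3}{\det(t^3\rho(y)-1)\det(t^2\rho(z)-1)}
=\frac{(t^6-1)^3}{(t^3-1)(t^3+1)^2(t^6-1)}=t^3-1 .
\]
Since $H_0(E;\VV)=0$, the only non-zero homology group is
\[
H=H_1(E;\VV)\cong\Lambda/(t-1)\oplus\Lambda/(q).
\]
By Corollary \ref{cor:knot}, $\rho$ is $\lambda$-regular. So $P\otimes\lambda$, which is
killed by $t-1$, generates the first summand. Hence $\bar C_*(E)$ is acyclic over
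$\Lambda[q^{-1}]$, and also at $t=1$.

Both $E$ and $\partial E$ are acyclic over $\Bbbk(t)$. So disjoint $\VV$-valued
$1$-cycles in the interior of $E$ have a Hermitian linking number $\lk\in\Bbbk(t)$,
obtained by intersecting one of them with a chain bounded by the other.

We call a framed oriented link $L=L_0\cup\dots\cup L_n$ in $E$, with paths to the base
point, {\it admissible\/} if its components lie in $\mathcal N$. The linking numbers of
the cycles $w\otimes L_j$, $w\in V$, form a Hermitian matrix $\Lk(L)$ with entries in
$M_3(\Bbbk(t))$. The homomorphism to $\Gamma$ extends to the manifold $E'$ obtained by
surgery on $L$.

\begin{lemma}\label{lem:surgery}
\begin{enumerate}
\item $\Delta_{E'}=\pm t^m\Delta_E\det\Lk(L)$.
\item $\Lk(L)$ presents $H_1(\bar C(E'))$ over $\Lambda[q^{-1}]$, and also at $t=1$.
\item Write $w\otimes L_j=\varphi_j(w)\,P\otimes\lambda$ in $H_1(E;V)$. In the
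presentation at $t=1$, the class $P\otimes\mu$ is $(p_0,\dots,p_n)\in V^{n+1}$, where
$(p_j,w)=\pm(P,P)\varphi_j(w)$ with a sign independent of $j$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_L$ be the exterior of $L$ in $E$, with meridians $m_j$ and framing curves
$\ell_j$. Work over a ring over which $\bar C_*(E)$ is acyclic. The exact sequence of
$(E,E_L)$ shows that $H_1(\bar C(E_L))$ is free on the classes $w\otimes m_j$, where $w$
runs over a basis of $V$. The coordinates of a cycle are its linking numbers with $L$.
So $\Lk(L)$ expresses the $w\otimes\ell_j$ in this basis, which gives (2).

Over $\Bbbk(t)$, apply multiplicativity to $(E,E_L)$ and $(E',E_L)$. In both cases the
relative $H_3$ maps to the classes of the tori around $L$. The relative $H_2$ maps to
the meridians in the first case and to the framing curves in the second. This gives
(1), including the case where $E'$ is not acyclic.

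For (3), there are $\kappa\in\Bbbk$ and $p_i'\in V$ such that the classes
\[
P\otimes\mu-\kappa P\otimes\lambda-\sum_ip_i\otimes m_i,\qquad
w\otimes\ell_j-\varphi_j(w)P\otimes\lambda-\sum_ip'_i\otimes m_i
\]
of $H_1(\partial E_L;V)$ both vanish in $H_1(E_L;V)$. Their intersection number is
therefore zero, and this is the stated relation.
\end{proof}

Let $\Lk^\circ(L)$ be $\Lk(L)$ minus the ordinary linking matrix of $L$ in $S^3$, whose
entries we regard as scalar $3\times3$ matrices. Put
\[
\Pi=3(1+\sigma+\sigma^{-1}).
\]
This is $9$ times the orthogonal projection onto the axis of $\sigma$. The next lemma
is the key point. It lets a link which is trivial in $S^3$ have an essentially
arbitrary linking matrix on the plane $\ker\Pi$.

\begin{lemma}\label{lem:flex}
Let $L^0$ be an admissible link with components in the classes
$g_0,\dots,g_n\in\mathcal N$. Let $Z$ be a Hermitian matrix of size $n+1$ with entries
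in $M_3(\Lambda)$. For some integer $\nu>0$ there is an admissible link $L$, with
components in the classes $g_j^\nu$, which is a $(+1)$-framed unlink in $S^3$ and
satisfies
\[
\Lk(L)=\Pi\cdot{\rm Id}+\nu^2(\Lk^\circ(L^0)+Z).
\]
\end{lemma}

\begin{proof}
Let $J\subset M_3(\Lambda)$ be the additive group generated by the $g-1$ with
$g\in\Gamma$. It is an ideal in the image of $\Z[\Gamma]$, and it contains
$\sum_{g\in I}(1-g)=60$. So it spans $M_3(\Lambda)$ over $\Q$. Put
$\mathcal S=\{W+W^*\mid W\in M_{n+1}(J)\}$, and let $\epsilon_{ij}$ be the matrix units.

A crossing change between $L_i$ and $L_j$, along an arc whose class in $\Gamma$ is $g$,
changes $\Lk$ by $\pm(g\epsilon_{ij}+g^{-1}\epsilon_{ji})$. Here $i=j$ is allowed, and
the framing is carried along. The ordinary linking matrix changes by
$\pm(\epsilon_{ij}+\epsilon_{ji})$. So $\Lk^\circ$ modulo $\mathcal S$ is unchanged by
crossing changes. It is also unchanged by changes of framing.

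Conversely, we can add any element of $\mathcal S$ to $\Lk$ without changing the framed
isotopy type in $S^3$ or the homotopy classes in $E$. Make a crossing change of either
sign along an arc of class $1$. The opposite change along the dual arc would undo it.
Before making that change, push fingers of the dual arc through the trefoil. This is
an isotopy in the complement of the link in $S^3$. Since $\pi_1(E)$ is generated by
meridians, it can give the arc any class $g$. The two crossing changes together
preserve the framed link in $S^3$, and they change $\Lk$ by
$\pm((g-1)\epsilon_{ij}+(g^{-1}-1)\epsilon_{ji})$. These elements generate $\mathcal S$.

Choose $\nu$ with $\nu^2Z\in\mathcal S$. Replace each component of $L^0$ by a
$(\nu,1)$-cable. The local system is trivial near $L^0$, so this multiplies $\Lk^\circ$
by $\nu^2$. Make the result an unlink in $S^3$ by crossing changes, and give it the
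framing $+1$. Its linking matrix now lies in
${\rm Id}+\nu^2\Lk^\circ(L^0)+\mathcal S$. Finally, $\delta_1+\delta_2+\delta_3=-1$ gives
\[
\Pi-1=3(\sigma+\sigma^{-1}-2)-\sum_{j=1}^3(\delta_j+\delta_j^{-1}-2).
\]
So $(\Pi-1)\,{\rm Id}\in\mathcal S$, and the required matrix lies in the same coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Take an orthogonal basis $w_1,w_2,w_3$ of $V$ with $w_3$ on the axis of $\sigma$.

{\it Step 1. The choice of curves.\/}
Each $g\in\mathcal N$ defines a $\Lambda$-linear map $\Theta_g:\VV\to H$,
$w\mapsto w\otimes g$. These maps form an additive group, which is stable under
composition with $\Gamma$. Since $I$ is finite and has no invariant vector,
$H_*(I;\VV)=0$, and hence $H_*(\Gamma;\VV)=0$. By the five-term exact sequence, the
images of the $\Theta_g$ generate $H$. As $\Gamma$ spans $M_3(\Lambda)$, the $\Theta_g$
span $\Hom_\Lambda(\VV,H)$ over $\Q$.

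So there are $g_0,\dots,g_n\in\mathcal N$ and an integer $\nu_0>0$ with the following
properties. Every $\Theta_{g_j}$ kills $w_2$ and $w_3$. The class $\Theta_{g_0}(w_1)$
generates the summand $\Lambda/(q)$. For $j\ge1$ we have
$\Theta_{g_j}(w_1)=\nu_0v_j\,P\otimes\lambda$. Let $L^0$ be an admissible link
representing these elements.

{\it Step 2. The linking matrix.\/}
Over $\Bbbk(t)$ the cycle $P\otimes\lambda$ bounds in $\partial E$, so it links nothing
in the interior. Each $w_a\otimes L^0_j$ other than $w_1\otimes L^0_0$ is homologous over
$\Lambda$ to a multiple of $P\otimes\lambda$. Hence all entries of the Gram matrix of
$\Lk^\circ(L^0)$ in the basis $w_a\otimes L^0_j$ lie in $\Lambda$, except the diagonal
entry of $w_1\otimes L_0^0$.

That entry is symmetric and lies in $q^{-1}\Lambda$. A symmetric element of $\Lambda$ is a
polynomial in $q$, so the entry is congruent modulo $\Lambda$ to $\beta/q$ with
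$\beta\in\Bbbk$. We claim that $\beta\ne0$. The torus $\partial E$ is acyclic over the
localization $\Lambda_{(q)}$. So duality and the universal coefficient theorem give
\[
H_{(q)}\cong H_1(E,\partial E;\VV)_{(q)}\cong
\overline{\Hom(H_{(q)},\Bbbk(t)/\Lambda_{(q)})},
\]
where the bar is the involution $t\mapsto t^{-1}$. This isomorphism is the adjoint of the
linking pairing. Since $w_1\otimes L^0_0$ generates $H_{(q)}\ne0$, the claim follows.

We can therefore choose $Z$ so that the Gram matrix of $\Lk^\circ(L^0)+Z$ is block
diagonal, with the block $\beta/q$ on $w_1\otimes L^0_0$, the block $B$ on
$w_1\otimes L^0_1,\dots,w_1\otimes L^0_n$, the identity on the $w_2\otimes L^0_j$, and zero
on the $w_3\otimes L^0_j$. Lemma \ref{lem:flex} gives a link $L$ for which the Gram
matrix of $\Lk(L)$ is
\[
(\nu^2\beta/q)\ \oplus\ \nu^2B\ \oplus\ (\text{an invertible constant diagonal matrix}).
\]

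{\it Step 3. The surgery.\/}
Since $L$ is a $(+1)$-framed unlink, $E'$ is the exterior of a knot in $S^3$. The extended
$\alpha$ is its abelianization, and $\lambda$ is its longitude. The extended $\rho$ maps
onto $I$. It lifts to $\SU(2)$ because $H^2(E';\Z/2)=0$, and the lift has binary
icosahedral image. Assertions (1) and (2) of the theorem follow from
Lemma \ref{lem:surgery}.

By the same lemma, $H_1(\bar C(E'))$ at $t=1$ is the cokernel of $B(1)$, and the class of
$P\otimes\mu$ in it is a non-zero multiple of $v$. This group is
$H_1(E';V)/\langle P\otimes\lambda\rangle$. The classes $P\otimes\mu$ and $P\otimes\lambda$
span a line in $H_1(E';V)$. So $P\otimes\lambda\neq0$ in $H_1(E';V)$ if and only if
$P\otimes\mu$ vanishes in the quotient, that is, $v\in{\rm Im}\,B(1)$. This proves (3).

{\it Step 4. Hyperbolicity.\/}
We use Kawauchi's theorem on almost identical imitations \cite{Kaw1, Kaw2}. For the
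exterior $E'$ of any knot in $S^3$, it gives the exterior $E''$ of a hyperbolic knot in
$S^3$ and a map $E''\to E'$ with the following properties. The map is a homeomorphism on
the boundary, it is onto on fundamental groups, and its lift to every connected covering
of $E'$ is an isomorphism on integral homology.

Such a map is an isomorphism on homology with any local coefficients pulled back from
$E'$. So the pull-back of $\rho$ has the same $d$ and the same $H_1(\bar C)$. Since $H_0$
vanishes, $\Delta$ is the order of the first twisted homology over $\Lambda$ up to a unit
\cite{KL}. Hence (1) is preserved as well.
\end{proof}

\subsection{Cusp shapes}
Finally, let the interior of $M$ be hyperbolic of finite volume. Let $\pi$ act on
$V={\rm Sym}^{2m}\C^2$, $m\ge1$, through the holonomy. Let $z_i\in\C\setminus\R$ be the
shape of the $i$-th cusp, so that $\mu_i$ and $\lambda_i$ act as the translations by $1$
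and $z_i$.

\begin{cor}
For every homomorphism $\alpha:\pi\to\Z^n$ which is non-trivial on each cusp, the term of
lowest degree of $\Delta(e^{h_1},\dots,e^{h_n})$ is
\[
(-1)^s\,\TT_\mu(\rho)\prod_{i=1}^s h\cdot\bigl(z_i\,\alpha(\mu_i)-\alpha(\lambda_i)\bigr).
\]
\end{cor}

\begin{proof}
We have $H^0(M;V)=0$ and $r_i=1$. By \cite[Proposition 4.6]{MP}, the classes
$P_i\otimes\mu_i$ form a basis of $H_1(M;V)$. So $d=r=s$ and $\TT_\mu(\rho)\ne0$.

Write $\rho(\mu_i)=e^{W}$ and $\rho(\lambda_i)=e^{z_iW}$, where $W$ is a single nilpotent
Jordan block. Choose $w$ with $Ww=-P_i$. At $t=1$, formula \eqref{eq:square} gives
$\partial(w\otimes T_i)=P_i\otimes\lambda_i-z_iP_i\otimes\mu_i$. The formula now follows
from Theorem \ref{thm:several}. Each linear factor is non-zero because $z_i\notin\R$.
\end{proof}

So a cusp on which $\alpha$ has rank two, a case excluded in \cite{DY, BDHP}, contributes
a linear factor which records its shape.

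\end{document}
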